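\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\argmin}{\mathop{\rm arg\,min}}

\begin{document}

\title{Estimating Sparse Precision Matrices:\\ A Short Proof of the Optimal Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Liu and Zhou determined the minimax risk of estimating a sparse precision matrix under the matrix $\ell_w$ norms, $1\le w\le\infty$. This paper gives a short, self-contained proof of their theorem, valid over a somewhat wider range of sparsity. The upper bound follows from one algebraic identity applied to a minimum distance estimator. A data-driven convex program attains the same rate.

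The main simplification is in the lower bound. Every matrix $\ell_w$ norm dominates the average error in the row sums, and a row sum is hard to estimate because attaching one vertex to a sparse graph cannot be reliably detected. When the new neighbors are drawn from disjoint blocks, the second moment of the likelihood ratio is bounded by a product of scalar averages. No determinant expansion or hypergeometric estimate is needed.
\end{abstract}

\section{Introduction}\label{intro.sec}

The precision matrix of a Gaussian vector encodes its conditional independence graph, and estimating it is a basic step in graphical modeling, discriminant analysis and portfolio selection. When the dimension exceeds the sample size, the matrix is usually assumed to be sparse. The available procedures include neighborhood selection (Meinshausen and B\"uhlmann, 2006), penalized likelihood (Yuan and Lin, 2007) and the constrained $\ell_1$ minimization method CLIME (Cai, Liu and Luo, 2011). Their common benchmark is the minimax rate found by Cai, Liu and Zhou (2016). We refer to that paper as CLZ and follow the statements and numbering of its 2012 arXiv version.

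The rate is easy to state, but its proof is long. The lower bound alone rests on ten lemmas and several pages of determinant estimates. The purpose of the present paper is to give a short proof of both bounds.

We observe $X_1,\dots,X_n\overset{iid}{\sim}N_p(\mu,\Sigma)$ and estimate $\Omega=(\omega_{ij})=\Sigma^{-1}$. Write $|x|_w$ for the $\ell_w$ norm of a vector and $\|A\|_w=\sup_{|x|_w\le1}|Ax|_w$. For $0\le q<1$, with the convention $0^0=0$, the parameter space of CLZ is
\[
\G_q(c_{n,p},M_{n,p})=\Big\{\Omega\succ0:\ \max_j\sum_{i=1}^p|\omega_{ij}|^q\le c_{n,p},\ \ \|\Omega\|_1\le M_{n,p},\ \ \frac{\lambda_{\max}(\Omega)}{\lambda_{\min}(\Omega)}\le M_1\Big\},
\]
where $M_1>1$ is a constant. The larger space $\G_q^*(c_{n,p},M_{n,p})$ is defined by asking only that each column lie in the weak $\ell_q$ ball
\[
B_q(c_{n,p})=\{y\in\mathbb R^p:\ |y|_{(j)}^q\le c_{n,p}/j\ \text{ for all } j\},
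\]
where $|y|_{(1)}\ge\dots\ge|y|_{(p)}$ are the ordered magnitudes of the entries. As in CLZ, we assume throughout that $p\ge c_1n^\beta$ for constants $\beta>1$ and $c_1>0$.

All results are for sufficiently large $n$. The letter $C$, and the constants implicit in $\asymp$, denote positive numbers that depend only on $q$, $\beta$, $c_1$, $M_1$ and the constants in the hypotheses. Here is the result for $q=0$. The general case is Theorem \ref{main.thm} at the end of Section \ref{lower.sec}.

\begin{theorem}\label{q0.thm}
If $1\le k=O(\sqrt n/\log p)$, then for all $1\le w\le\infty$,
\[
\inf_{\hat\Omega}\sup_{\G_0(k,M_{n,p})}\E\|\hat\Omega-\Omega\|_w^2\asymp M_{n,p}^2\,k^2\,\frac{\log p}{n}.
\]
\end{theorem}

This contains Theorem 1 of CLZ, which assumes $k=o(\sqrt n/(\log p)^{3/2})$.

The difficulty in the lower bound is to decide whether one row of $\Omega$ is present when all the other rows form a background of dependence. CLZ write the chi-square distance for this problem as a determinant. They split it into a main term, which counts overlaps between supports, and remainders that must be controlled entry by entry and then averaged over the background. Two observations make this splitting unnecessary.
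\begin{itemize}
\item Adding a row tilts the density exponentially, with a one-dimensional Gaussian integral as the normalizing constant. The background therefore enters only through the bilinear form of its covariance matrix $K$.
\item If the row has one nonzero entry in each of $k$ disjoint blocks, the exponential moment of this form factorizes. To bound it, we only need $K$ to have nonnegative entries and row sums at most $2$.
\end{itemize}
The resulting bound, Lemma \ref{vertex.lem}, holds for each fixed background and has a half-page proof.

The closest earlier argument is the two-directional method of Cai and Zhou (2012), which CLZ adapt and Cai, Ren and Zhou (2016) survey. From it we take the rows that are switched on and off, the cap on column sums, the conditioning on the other rows and the use of a constant test vector. The second moment method is classical (Ingster and Suslina, 2003), as are its use for linear functionals of sparse vectors (Cai and Low, 2004) and priors with one spike per block (Johnstone, 2019). Ren et al.\ (2015) perturb a single row to obtain entrywise lower bounds, and Neykov, Lu and Liu (2019) control chi-square distances in graphical models through powers of the adjacency matrix. For covariance matrices, Rigollet and Tsybakov (2012) give a short proof under the matrix $\ell_1$ norm. Their perturbations are stars, whose spectral norm is smaller than their $\ell_1$ norm by a factor $\sqrt k$, so they do not yield the rate for $w=2$. Our upper bound streamlines the analysis of Cai, Liu and Luo (2011). The only outside estimate we use is Bernstein's inequality.

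Section \ref{method.sec} defines the estimators and Section \ref{upper.sec} states their risk bounds. Section \ref{lower.sec} derives the lower bound and the general theorem. Section \ref{discussion.sec} discusses the Frobenius norm and the limits of the argument. The remaining proofs are in Section \ref{proof.sec}.

\section{Methodology}\label{method.sec}

We begin with notation. Abbreviate $c=c_{n,p}$ and $M=M_{n,p}$, and set
\[
\eta=\sqrt{\frac{\log p}{n}},\qquad s=c\,(M\eta)^{-q}.
\]
The number $s$ is the effective sparsity: it counts the entries of size $M\eta$ that fit in one column. The rate to be established is
\[
M^{2-2q}c^2\Big(\frac{\log p}{n}\Big)^{1-q}=(sM\eta)^2 .
\]
Let $|A|_\infty=\max_{i,j}|a_{ij}|$, let $\omega_j$ be the $j$th column of $\Omega$, and let $e_j$ be the $j$th unit vector. The sample covariance matrix is $\hat\Sigma=(\hat\sigma_{ij})=(n-1)^{-1}\sum_l(X_l-\bar X)(X_l-\bar X)^T$. The data enter the upper bounds through the following quantity.

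\begin{lemma}\label{noise.lem}
Suppose $\log p\le n$, and let
\[
\xi=\max_{i,j}\frac{|(\hat\Sigma\Omega-I)_{ij}|}{\sqrt{\sigma_{ii}\omega_{jj}}}\ \vee\ \max_i\Big|\frac{\hat\sigma_{ii}}{\sigma_{ii}}-1\Big| .
\]
There is an absolute constant $\kappa>0$ such that $\PP(\xi>u\eta)\le4p^{2-\kappa u}$ for all $u\ge1$. In particular, $\E\xi^2\le C\eta^2$.
\end{lemma}

For the minimax theorem it is enough to use the minimum distance estimator
\begin{equation}\label{md}
\hat\Omega\in\argmin\big\{|\hat\Sigma\Theta-I|_\infty:\ \Theta\in\overline{\G_q^*(c,M)}\big\}.
\end{equation}
The closure is compact, so a measurable minimizer exists. Every matrix $\Theta$ in the closure is symmetric, has $\|\Theta\|_1\le M$, and has its columns in $B_q(c)$.

\begin{remark}
CLZ also show that the rate can be attained adaptively, by a two-step procedure called ACLIME. Adaptivity is not needed for Theorems \ref{q0.thm} and \ref{main.thm}, but our lemmas provide it for a one-step variant. Let $\hat\sigma=\max_i\hat\sigma_{ii}$ and $\tau=2\max(1,10/\kappa)\,\eta$. Define the columns of $\tilde\Omega$ by the convex programs
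\begin{equation}\label{socp}
\tilde\omega_j\in\argmin\Big\{|b|_1:\ b_j\ge0,\ \ |\hat\Sigma b-e_j|_\infty\le\tau\sqrt{\hat\sigma b_j},\ \ \hat\sigma|b|_1\le p\Big\},
\end{equation}
with $\tilde\omega_j=0$ if the program is infeasible. Let $\check\Omega$ be the symmetric matrix that keeps, from each pair $\tilde\omega_{ij},\tilde\omega_{ji}$, one of smaller magnitude. This estimator does not use $q$, $c$, $M$ or $M_1$. The symmetrization comes from CLIME and the scaling from ACLIME. Self-tuning constraints of this kind appear in Gautier and Tsybakov (2013); see Sun and Zhang (2013) and Liu and Wang (2017) for other self-tuning estimators of $\Omega$.
\end{remark}

\section{Properties of the Estimators and Minimax Upper Bounds}\label{upper.sec}

The upper bound requires no relation between $c$, $M$ and $n$.

\begin{theorem}\label{upper.thm}
If $\log p\le n$, the estimator \eqref{md} satisfies, for all $1\le w\le\infty$,
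\[
\sup_{\G_q^*(c,M)}\E\|\hat\Omega-\Omega\|_w^2\le CM^{2-2q}c^2\Big(\frac{\log p}{n}\Big)^{1-q}.
\]
\end{theorem}

The data-driven estimator has the same rate.

\begin{proposition}\label{adapt.prop}
If $\log p=o(n)$ and $s\ge1$, the bound of Theorem \ref{upper.thm} also holds for $\check\Omega$.
\end{proposition}

\section{Minimax Lower Bounds}\label{lower.sec}

We now show that no estimator has a faster rate. Assume that
\begin{equation}\label{cond}
c_0M^q\le c=O\Big(M^qn^{\frac{1-q}2}(\log p)^{-\frac{2-q}2}\Big),
\end{equation}
where $c_0>0$ is a constant and $c_0=1$ if $q=0$. The right-hand condition says that $s=O(\sqrt n/\log p)$. The left-hand condition leaves room for the diagonal, and Remark \ref{diag.rem} shows that it is necessary. Together they imply $\log p=O(\sqrt n)$, so $\eta\to0$ and $s\ge1$.

\begin{theorem}\label{lower.thm}
Under \eqref{cond}, for all $1\le w\le\infty$,
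\[
\inf_{\hat\Omega}\sup_{\G_q(c,M)}\E\|\hat\Omega-\Omega\|_w^2\ge CM^{2-2q}c^2\Big(\frac{\log p}{n}\Big)^{1-q}.
\]
\end{theorem}

\subsection{Two Technical Tools}

The first tool is a standard form of Le Cam's two-point bound.

\begin{lemma}\label{two.lem}
Let $\PP_0$ and $\PP_1$ be probability measures with likelihood ratio $L=d\PP_1/d\PP_0$. For any real statistic $T$ and any numbers $t_0,t_1$,
\[
\E_0|T-t_0|+\E_1|T-t_1|\ge\frac{|t_0-t_1|}{1+\E_0L^2}.
\]
\end{lemma}

The second measures how visible it is when one vertex is attached to a graph.

\begin{lemma}\label{vertex.lem}
Let $k,m\ge1$ and $0<\epsilon\le1/(4k)$. Let $A_0$ be the adjacency matrix of a graph on $\{1,\dots,p\}$ with all degrees at most $k$, in which the vertex $i$ is isolated. Let $F_1,\dots,F_k$ be disjoint sets of vertices other than $i$, each of size at least $m$. Form $A$ from $A_0$ by joining $i$ to one vertex of each $F_l$, chosen uniformly and independently. Let $\PP_0$ be the law of $n$ independent observations from $N_p(0,(I-\epsilon A_0)^{-1})$, and let $\PP_1$ be the corresponding law for $A$, averaged over $A$. Then $L=d\PP_1/d\PP_0$ satisfies
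\[
\E_0L^2\le\exp\Big(4nk^2\epsilon^4+\frac km\,e^{4n\epsilon^2}\Big).
\]
\end{lemma}

\subsection{Lower Bound for Estimating a Sparse Precision Matrix}

\noindent\textbf{Proof of Theorem \ref{lower.thm}:} Take $\mu=0$ and fix any estimator $\hat\Omega$, symmetric or not. By Jensen's inequality it suffices to show that $\sup\E\|\hat\Omega-\Omega\|_w\ge CsM\eta$. Set
\[
\epsilon=\tfrac12\sqrt{1-1/\beta}\;\eta,\qquad
a=\begin{cases}M/2,&q=0,\\ M\min\{1/2,\,(c_0/2)^{1/q}\},&q>0.\end{cases}
\]
Steps 1--3 treat the case $s\ge2$, and Step 4 treats $s<2$.

\medskip\noindent\textbf{Step 1: Reducing to row sums.} Let $\one$ be the vector of ones. For any $p\times p$ matrix $D$, the power mean inequality gives
\begin{equation}\label{rowsum}
\|D\|_w\ge\frac{|D\one|_w}{|\one|_w}\ge\frac1p\sum_{i=1}^p|(D\one)_i| .
\end{equation}

\medskip\noindent\textbf{Step 2: Constructing the prior.} Let $k=\lfloor s/2\rfloor$, $m=\lfloor p/(3k)\rfloor$ and $r=km$. Since $k=O(\sqrt n/\log p)$, we have $k\epsilon\to0$ and $p/4\le r\le p/3$. Choose disjoint blocks $V_1,\dots,V_k\subset\{r+1,\dots,p\}$, each of size $2m$.

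Call an array $J=(J_{il})_{i\le r,\,l\le k}$ with $J_{il}\in V_l$ \emph{admissible} if no vertex occurs in it more than $k$ times. Such arrays exist because $r\le k|V_l|$. Draw $J$ uniformly from the admissible arrays and, independently, $\gamma$ uniformly from $\{0,1\}^r$. Join each $i\le r$ having $\gamma_i=1$ to $J_{i1},\dots,J_{ik}$. Let $A$ be the adjacency matrix of this graph, and put
\[
\Omega=a(I-\epsilon A).
\]

All degrees are at most $k$. Hence $\|\Omega\|_1\le a(1+k\epsilon)\le M$, and the eigenvalues of $\Omega$ lie between $a(1-k\epsilon)$ and $a(1+k\epsilon)$. Thus $\Omega\succ0$, with condition number at most $M_1$. Moreover $a^q\le c/2$, by the choice of $a$ if $q>0$ and because $c=s\ge2$ if $q=0$. Therefore
\[
\sum_{i=1}^p|\omega_{ij}|^q\le a^q+k(a\epsilon)^q\le\frac c2+\frac s2(M\eta)^q=c,
\]
and $\Omega\in\G_q(c,M)$.

\medskip\noindent\textbf{Step 3: Bounding the error in one row sum.} Fix $i\le r$, and condition on $\gamma_{i'}$ and $J_{i'1},\dots,J_{i'k}$ for all $i'\ne i$. Let $F_l$ be the set of vertices of $V_l$ that occur fewer than $k$ times in these other rows of $J$. Those rows place $r-1<km$ entries in $V_l$, so $|F_l|\ge m$. The array is admissible exactly when its $i$th row lies in $F_1\times\dots\times F_k$. So, conditionally, that row is uniform on this product, and $\gamma_i$ is an independent fair coin.

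After the data are multiplied by $\sqrt a$, their conditional laws given $\gamma_i=0$ and $\gamma_i=1$ are the measures $\PP_0$ and $\PP_1$ of Lemma \ref{vertex.lem}. Since $e^{4n\epsilon^2}=p^{1-1/\beta}$ and $k/m=k^2/r\le4k^2/p$, the lemma gives
\[
\E_0L^2\le\exp\Big(\frac{k^2\log^2p}{n}+\frac{4k^2}{p^{1/\beta}}\Big)\le C_1
\]
for a constant $C_1$. The $i$th row sum of $\Omega$ is $a(1-\gamma_ik\epsilon)$. Apply Lemma \ref{two.lem} to $T=(\hat\Omega\one)_i$ and then average over the conditioning. With $\E$ denoting expectation over both the prior and the data,
\[
\E\big|\big((\hat\Omega-\Omega)\one\big)_i\big|\ge\frac{ak\epsilon}{2(1+C_1)} .
\]
This holds for each of the $r\ge p/4$ indices $i$, and $k\ge s/4$. By \eqref{rowsum},
\[
\E\|\hat\Omega-\Omega\|_w\ge\frac{ak\epsilon}{8(1+C_1)}\ge CsM\eta .
\]

\medskip\noindent\textbf{Step 4: The case $s<2$.} Here it is enough to perturb the diagonal. The matrices $\Omega_0=aI$ and $\Omega_j=a(I-\epsilon e_je_j^T)$, $1\le j\le p$, belong to $\G_q(c,M)$. Let $L_j$ be the likelihood ratio of the sample under $\Omega_j$ with respect to $\Omega_0$. It depends only on the $j$th coordinates of the observations. Under $\Omega_0$ the $L_j$ are therefore independent, with mean one and
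\[
\E_0L_j^2=\Big(\frac{(1-\epsilon)^2}{1-2\epsilon}\Big)^{n/2}\le e^{n\epsilon^2}\le p .
\]
So $L=p^{-1}\sum_jL_j$ has $\E_0L^2\le2$. The statistic $T=\|\hat\Omega-aI\|_w$ is within $\|\hat\Omega-\Omega\|_w$ of $\|\Omega-aI\|_w$, which is $0$ for $\Omega_0$ and $a\epsilon$ for every other $\Omega_j$. Lemma \ref{two.lem} gives $\sup\E\|\hat\Omega-\Omega\|_w\ge a\epsilon/6\ge CsM\eta$. \qed

\medskip
Since $\G_q\subset\G_q^*$, Theorems \ref{upper.thm} and \ref{lower.thm} give the general result. Theorem \ref{q0.thm} is its case $q=0$.

\begin{theorem}\label{main.thm}
Let $0\le q<1$, and let $\G$ be $\G_q(c_{n,p},M_{n,p})$ or $\G_q^*(c_{n,p},M_{n,p})$. Under \eqref{cond}, for all $1\le w\le\infty$,
\[
\inf_{\hat\Omega}\sup_{\Omega\in\G}\E\|\hat\Omega-\Omega\|_w^2\asymp M_{n,p}^{2-2q}c_{n,p}^2\Big(\frac{\log p}{n}\Big)^{1-q}.
\]
\end{theorem}

\begin{remark}\label{diag.rem}
Theorem 6 of CLZ assumes that $s$ is bounded away from zero and that $s=o(\sqrt n/(\log p)^{3/2})$. Our upper restriction on $s$ is weaker. For $q>0$ our lower restriction $c\ge c_0M^q$ is stronger, but the stated rate is false without it. Indeed, every $\Omega\in\G_q^*(c,M)$ has
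\[
\|\Omega\|_1\le M':=c^{1/q}\sum_{j\ge1}j^{-1/q},
\]
so Theorem \ref{upper.thm} applies with $M'$ in place of $M$. Along any sequence with $c/M^q\to0$, the minimax risk is then of smaller order than $M^{2-2q}c^2\eta^{2-2q}$. For example, $p=n^2$, $q=1/2$, $c=1$ and $M=1/\eta$ meet the hypotheses of CLZ and give a nominal rate of order one, while the risk is $O(\eta)$. Thus Theorem \ref{main.thm} covers every case of their statement in which it is true.

The discrepancy arises because CLZ check the $\ell_q$ constraint for their least favorable matrices only off the diagonal. If the diagonal is exempted from the sparsity constraint, our proof works whenever $s$ is bounded away from zero and $s=O(\sqrt n/\log p)$. In the lower bound, take $a=M/2$. In the upper bound, apply Lemma \ref{l1.lem} below to the off-diagonal entries only. The diagonal then adds $O(M^2\eta^2)$ to the risk, by \eqref{sup}.
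\end{remark}

\section{Discussions}\label{discussion.sec}

The same argument gives the Frobenius rate. Under \eqref{cond} with $s\ge2$,
\[
\inf_{\hat\Omega}\sup_{\G_q(c,M)}\frac1p\,\E\|\hat\Omega-\Omega\|_F^2\asymp sM^2\eta^2=M^{2-q}c\Big(\frac{\log p}{n}\Big)^{1-q/2}.
\]
For the upper bound, combine $p^{-1}\|D\|_F^2\le|D|_\infty\|D\|_1$ with \eqref{sup} and \eqref{l1bound}. For the lower bound, let $T$ in Step 3 be the Euclidean norm of the off-diagonal part of the $i$th row of $\hat\Omega$. Its target is $\gamma_ia\epsilon\sqrt k$, so each of the first $r$ rows contributes at least $Cka^2\epsilon^2$ to the squared error.

One might hope to replace the $r$ tests of Step 3 by a single test of the identity matrix against a mixture. For sparse mean and covariance matrices, Cai and Wu (2020) show that detection becomes easier than estimation once $k$ is well above $p^{1/3}$. The present range allows $k$ close to $p^{1/2}$, which is why we work row by row.

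The restriction $s=O(\sqrt n/\log p)$ is needed for the term $4nk^2\epsilon^4$ in Lemma \ref{vertex.lem}. This term reflects the change in the variance of the $i$th coordinate when its edges are added. We do not treat the remaining range $\sqrt n/\log p\ll s\ll\sqrt{n/\log p}$, which is also outside the theorem of CLZ.

\section{Proofs}\label{proof.sec}

\subsection{Proof of Lemma \ref{noise.lem} and an Additional Technical Lemma}

We use Bernstein's inequality in the following form (Vershynin, 2018, Lemma 2.7.7 and Corollary 2.8.3). There is an absolute constant $\kappa>0$ such that, if $(U_l,W_l)$ are i.i.d.\ centered Gaussian pairs with unit variances, then for all $t>0$,
\[
\PP\Big(\Big|\frac1N\sum_{l=1}^NU_lW_l-\E U_1W_1\Big|>t\Big)\le2\exp\{-2\kappa N\min(t,t^2)\}.
\]
The matrix $\hat\Sigma$ is distributed as an average of $N=n-1\ge n/2$ independent copies of $YY^T$, where $Y\sim N_p(0,\Sigma)$. The variables $Y_i$ and $(\Omega Y)_j$ have variances $\sigma_{ii}$ and $\omega_{jj}$ and covariance $I_{ij}$. So the inequality applies to each of the $p^2+p$ terms in $\xi$. For $t=u\eta$ with $u\ge1\ge\eta$, we have $\min(t,t^2)\ge u\eta^2$. A union bound gives the tail estimate, and integrating it gives the moment bound. \qed

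\medskip
The next lemma turns an entrywise bound into an $\ell_1$ bound.

\begin{lemma}\label{l1.lem}
If $y\in B_q(c)$, $|x|_1\le|y|_1$ and $t\ge\min(|x-y|_\infty,|y|_\infty)$, then $|x-y|_1\le2ct^{1-q}/(1-q)$.
\end{lemma}

\noindent\textbf{Proof.} By the triangle inequality,
\[
|x_i-y_i|+|y_i|-|x_i|\le2\min(|y_i|,|x_i-y_i|)\le2\min(|y_i|,t).
\]
At most $cu^{-q}$ entries of $y$ exceed $u$ in magnitude. Summing over $i$ therefore gives
\[
|x-y|_1\le2\sum_i\min(|y_i|,t)\le2\int_0^tcu^{-q}\,du .\qquad\qed
\]

\subsection{Proof of Theorem \ref{upper.thm}}

For symmetric $D$ we have $\|D\|_\infty=\|D\|_1$. For $w<\infty$, H\"older's inequality gives $|Dx|_w^w\le\|D\|_1^{w-1}\sum_{i,j}|d_{ij}||x_j|^w\le\|D\|_1^w|x|_w^w$. So it suffices to consider $w=1$.

For every $b\in\mathbb R^p$,
\begin{equation}\label{identity}
b_i-\omega_{ij}=\omega_i^T(\hat\Sigma b-e_j)-b^T(\hat\Sigma\omega_i-e_i).
\end{equation}
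Since $\sigma_{ii}\omega_{jj}\le M_1$, the definition \eqref{md} gives $|\hat\Sigma\hat\Omega-I|_\infty\le|\hat\Sigma\Omega-I|_\infty\le\sqrt{M_1}\,\xi$. Taking $b$ to be the $j$th column of $\hat\Omega$ in \eqref{identity}, we obtain
\begin{equation}\label{sup}
|\hat\Omega-\Omega|_\infty\le2\sqrt{M_1}\,M\xi .
\end{equation}
The $j$th columns of $\hat\Omega$ and $\Omega$ both lie in $B_q(c)$. Apply Lemma \ref{l1.lem} with $y$ equal to the one of larger $\ell_1$ norm. This gives
\begin{equation}\label{l1bound}
\|\hat\Omega-\Omega\|_1\le Cc\,(M\xi)^{1-q}.
\end{equation}
Finally, $\E\xi^{2-2q}\le(\E\xi^2)^{1-q}\le C\eta^{2-2q}$ by Lemma \ref{noise.lem}. \qed

\subsection{Proof of Lemma \ref{two.lem}}

The left-hand side is at least $|t_0-t_1|\,\E_0(1\wedge L)$. Since $L=(1\wedge L)(1\vee L)$, the Cauchy--Schwarz inequality gives
\[
1=(\E_0L)^2\le\E_0(1\wedge L)^2\;\E_0(1\vee L)^2\le\E_0(1\wedge L)\,(1+\E_0L^2).\qquad\qed
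\]

\subsection{Proof of Lemma \ref{vertex.lem}}

Let $K=(I-\epsilon A_0)^{-1}=\sum_{h\ge0}(\epsilon A_0)^h$. This matrix is symmetric, with nonnegative entries and row sums at most $(1-k\epsilon)^{-1}\le2$. If $x\sim N_p(0,K)$, then $x_i$ is standard normal and independent of the other coordinates. Hence, for any $v$ with $v_i=0$ and $v^TKv<1$,
\[
Z(v):=\E\exp(x_i\,v^Tx)=\E\exp\big(x_i^2\,v^TKv/2\big)=(1-v^TKv)^{-1/2}.
\]

Let $J_l\in F_l$ be the new neighbors of $i$, and put $b=\epsilon\sum_le_{J_l}$. Then $\epsilon A=\epsilon A_0+e_ib^T+be_i^T$, so the likelihood ratio of one observation, given $b$, is $\exp(x_i\,b^Tx)/Z(b)$. Let $b'=\epsilon\sum_le_{J'_l}$ be an independent copy of $b$, and write
\[
u=b^TKb,\qquad u'=b'^TKb',\qquad \rho=b^TKb'.
\]
Each of these lies in $[0,2k\epsilon^2]$, so $u+u'+2\rho\le8k\epsilon^2\le1/2$. By Fubini's theorem,
\begin{align*}
\E_0L^2&=\E_{b,b'}\Big(\frac{Z(b+b')}{Z(b)Z(b')}\Big)^n
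=\E_{b,b'}\Big(1+\frac{uu'+2\rho}{1-u-u'-2\rho}\Big)^{n/2}\\
&\le\E_{b,b'}\,e^{nuu'+2n\rho}\le e^{4nk^2\epsilon^4}\,\E_{b,b'}\,e^{2n\rho}.
\end{align*}

Now fix $b$, and set $y=Kb/(2\epsilon)$ and $t=4n\epsilon^2$. Then $0\le y_j\le1$, $\sum_jy_j\le k$ and $2n\rho=t\sum_ly_{J'_l}$. By convexity, $e^{ty_j}\le1+e^ty_j$. The $J'_l$ are independent and the sets $F_l$ are disjoint, so
\[
\E_{b'}\,e^{2n\rho}=\prod_{l=1}^k\frac1{|F_l|}\sum_{j\in F_l}e^{ty_j}
\le\prod_{l=1}^k\Big(1+\frac{e^t}{m}\sum_{j\in F_l}y_j\Big)\le\exp\Big(\frac km\,e^t\Big).\qquad\qed
\]

\subsection{Proof of Proposition \ref{adapt.prop}}

Again it suffices to consider $w=1$. Write $\Lambda=\lambda_{\max}(\Omega)$. By Lemma \ref{noise.lem}, the event $E=\{\xi\le\tau/2\}$ has $\PP(E^c)\le4p^{-8}$.

On $E$ we have $\sigma_{ii}/2\le\hat\sigma\le2M_1/\Lambda$ for all $i$. Since also $|\omega_j|_1\le\sqrt p\,\Lambda$, each $\omega_j$ is feasible in \eqref{socp}, and hence $|\tilde\omega_j|_1\le|\omega_j|_1\le M$. With $h=M\tau\sqrt{\hat\sigma}$, identity \eqref{identity} gives
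\[
|\tilde\omega_{ij}-\omega_{ij}|\le h\big(\sqrt{\tilde\omega_{jj}}+\sqrt{\omega_{ii}}\big).
\]
The case $i=j$ shows that $\sqrt{\tilde\omega_{jj}}\le\sqrt{\omega_{jj}}+h$. Therefore
\[
|\check\Omega-\Omega|_\infty\le|\tilde\Omega-\Omega|_\infty\le2h\sqrt\Lambda+h^2\le CM\tau\,(1+M\tau/\Lambda).
\]
If $\Lambda\ge M\tau$, this is at most $CM\tau$. Otherwise $|\Omega|_\infty\le\Lambda<M\tau$. Symmetrization does not increase the $\ell_1$ norm of any column, so in both cases Lemma \ref{l1.lem} yields $\|\check\Omega-\Omega\|_1\le Cc\,(M\tau)^{1-q}$.

On $E^c$ we use $\|\check\Omega-\Omega\|_1\le p/\hat\sigma_{11}+M$. Since $(n-1)\hat\sigma_{11}/\sigma_{11}\sim\chi^2_{n-1}$ and $1/\sigma_{11}\le\Lambda\le M$, we have $\E\hat\sigma_{11}^{-4}\le CM^4$. By the Cauchy--Schwarz inequality, $E^c$ contributes at most $CM^2p^{-2}\le C(sM\eta)^2$ to the risk. \qed

\section*{References}
\begin{description}\small\itemsep0pt
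\item Cai, T. T., Liu, W. and Luo, X. (2011). A constrained $\ell_1$ minimization approach to sparse precision matrix estimation. \emph{J. Amer. Statist. Assoc.} 106, 594--607.
\item Cai, T. T., Liu, W. and Zhou, H. H. (2016). Estimating sparse precision matrix: Optimal rates of convergence and adaptive estimation. \emph{Ann. Statist.} 44, 455--488. arXiv:1212.2882 (2012).
\item Cai, T. T. and Low, M. G. (2004). Minimax estimation of linear functionals over nonconvex parameter spaces. \emph{Ann. Statist.} 32, 552--576.
\item Cai, T. T., Ren, Z. and Zhou, H. H. (2016). Estimating structured high-dimensional covariance and precision matrices: Optimal rates and adaptive estimation. \emph{Electron. J. Statist.} 10, 1--59.
\item Cai, T. T. and Wu, Y. (2020). Statistical and computational limits for sparse matrix detection. \emph{Ann. Statist.} 48, 1593--1614.
\item Cai, T. T. and Zhou, H. H. (2012). Optimal rates of convergence for sparse covariance matrix estimation. \emph{Ann. Statist.} 40, 2389--2420.
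\item Gautier, E. and Tsybakov, A. B. (2013). Pivotal estimation in high-dimensional regression via linear programming. arXiv:1303.7092.
\item Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Johnstone, I. M. (2019). \emph{Gaussian Estimation: Sequence and Wavelet Models}. Book draft.
\item Liu, H. and Wang, L. (2017). TIGER: A tuning-insensitive approach for optimally estimating Gaussian graphical models. \emph{Electron. J. Statist.} 11, 241--294.
\item Meinshausen, N. and B\"uhlmann, P. (2006). High-dimensional graphs and variable selection with the Lasso. \emph{Ann. Statist.} 34, 1436--1462.
\item Neykov, M., Lu, J. and Liu, H. (2019). Combinatorial inference for graphical models. \emph{Ann. Statist.} 47, 795--827.
\item Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. \emph{Ann. Statist.} 43, 991--1026.
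\item Rigollet, P. and Tsybakov, A. B. (2012). Estimation of covariance matrices under sparsity constraints. arXiv:1205.1210.
\item Sun, T. and Zhang, C.-H. (2013). Sparse matrix inversion with scaled Lasso. \emph{J. Mach. Learn. Res.} 14, 3385--3418.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Yuan, M. and Lin, Y. (2007). Model selection and estimation in the Gaussian graphical model. \emph{Biometrika} 94, 19--35.
\end{description}

\end{document}
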